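\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\CA{{\mathscr A}}
\def\CC{{\mathscr C}}
\def\CD{{\mathscr D}}
\def\CG{{\mathscr G}}
\def\CO{{\mathscr O}}
\def\CP{{\mathscr P}}
\def\CS{{\mathscr S}}
\def\CT{{\mathscr T}}
\def\CV{{\mathscr V}}
\def\ot{\otimes}
\def\dd{\colon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\rQ}{\mathrm{Q}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\LZ}{\mathrm{L}\mathbb{Z}}
\newcommand{\RZ}{\mathrm{R}\mathbb{Z}}
\newcommand{\colim}{\mathrm{colim}}

\begin{document}

\title{Cauchy completeness over a general base}
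\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\noindent {\small{\emph{2020 Mathematics Subject Classification:} 18D20; 18A30; 18G35; 18M05}}
\\
{\small{\emph{Key words and phrases:} enriched category; Cauchy completion; absolute colimit; idempotent; dualizable object; DG-category; resolution property.}}

\begin{abstract}
\noindent For every locally presentable closed monoidal category $\CV$ we give an explicit set of absolute colimits whose existence characterizes the Cauchy complete $\CV$-categories. We determine exactly when diagrams with finitely many objects are enough. If $\CV$ is Grothendieck abelian and generated by objects with duals, the list reduces to finite direct sums, tensors by the generators, and splittings of idempotents parametrized by covers of the unit. The theorem of Nikoli\'c, Street and Tendas on DG-categories is the case of chain complexes. We sharpen it, and answer one of their questions in the negative.
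\end{abstract}

\tableofcontents

\section{Introduction}

Lawvere \cite{Law} expressed completeness of a metric space as a condition on modules which makes sense for categories enriched in any base $\CV$. By a theorem of Street \cite{StAbs}, the condition asks for all absolute weighted colimits. To use it, one wants a concrete list of such colimits which generates the rest. Over sets, splittings of idempotents will do; over abelian groups one adds finite direct sums.

Further lists have been found for particular bases and families of bases. Nikoli\'c, Street and Tendas \cite[Theorem 7.2]{NST} proved that a DG-category is Cauchy complete precisely when it has finite direct sums, suspensions, desuspensions, tensors by a certain contractible complex $\LZ$, and cokernels of the chain maps $f$ satisfying $ftf=f$ for some graded map $t$. Nikoli\'c \cite{Nik} gave conditions on $\CV$ under which ordinary idempotents suffice. Lack and Tendas \cite[Corollary 4.22]{LT} showed that direct sums, tensors by dualizable objects and ordinary idempotents suffice over what they call locally dualizable bases, in which the unit is projective. They refer to the description of the absolute colimits over a given base as a hard problem. For general $\CV$, Garner \cite{Garner} gave equations that recognize the colimit for a \emph{given} absolute weight, and Johnson \cite{Johnson} proved that Cauchy completions are small when $\CV$ is locally presentable.

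Here we produce a list for every locally presentable base, symmetric or not. We introduce \emph{shaped idempotents}, which are matrices of morphisms parametrized by generators of $\CV$. Theorem~\ref{main} says that a $\CV$-category is Cauchy complete if and only if these split, and that a single splitting reaches each object of the Cauchy completion. Theorem~\ref{finite} identifies the bases for which finitely many objects at a time are enough; for a Grothendieck abelian category or topos, the condition is that the unit be finitely generated.

For Grothendieck abelian bases generated by objects with duals, Theorem~\ref{abelian} gives a short list of the same form as that of \cite{NST}, with no assumption on the unit and none about projectives. It applies to representations of any affine group scheme over a field, and it contains the theorem of \cite{NST}. We then prove two converses. For symmetric such bases, ordinary idempotents suffice only if the unit is finitely generated and projective. For quasi-coherent sheaves on a Noetherian scheme, the short list suffices if and only if the scheme has the resolution property.

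The last section returns to DG-categories. We give an irredundant list in which the cokernels are replaced by one weight over a DG-ring of rank three, and we show that Question 8.5(a) of \cite{NST} has a negative answer.

\section{Covers and modules}

Throughout, $\CV$ is a complete, cocomplete and well-powered monoidal category with unit $I$, in which $X\ot-$ and $-\ot X$ have right adjoints $\langle X,-\rangle$ and $[X,-]$. Every locally presentable monoidal category that is closed on both sides qualifies; see \cite{AR} for local presentability.

A small family $(Z_j\to Z)$ is a {\em cover} when $\sum_jZ_j\to Z$ is a strong epimorphism; equivalently, when the family factors through no proper subobject of $Z$. We use the following standard facts without further comment.
\begin{itemize}
\item Covers are jointly epimorphic and have the diagonal fill-in property against monomorphisms. Each family factors, essentially uniquely, as a cover of its {\em image} followed by a monomorphism.
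\item Split epimorphisms are covers, and covers compose. If each member of a cover factors through a member of a second family, then the second family is a cover.
\item The left adjoints $X\ot-$ and $-\ot X$ preserve covers.
\end{itemize}

We write morphisms of $\CV$ using variables. A formula in $a\in X$, $b\in Y,\dots$, each occurring once and in that order, denotes a morphism out of $X\ot Y\ot\cdots$. A morphism out of $I$ is a constant, and a value in $I$ acts as a scalar through the unit constraints. Variables are never permuted or repeated, so no symmetry is needed. An equation may be checked after substituting the members of a cover for one of its variables.

Our references for enriched categories are \cite{Kelly} and, without symmetry, \cite{StCoh}. Composition has the form $\CC(B,C)\ot\CC(A,B)\to\CC(A,C)$. Apart from categories of modules, our $\CV$-categories are essentially small. A {\em module} $M$ over $\CC$ has actions $M(B)\ot\CC(A,B)\to M(A)$. Modules form a cocomplete $\CV$-category $\CP\CC$, in which morphisms $X\to\CP\CC(M,M')$ correspond to module morphisms $X\ot M\to M'$. We identify $B\in\CC$ with $\CC(-,B)$, so that $\CP\CC(B,M)=M(B)$. The {\em tensor} $X\cdot B$ is defined by $\CC(X\cdot B,Z)\cong[X,\CC(B,Z)]$.

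Put $M^\vee(B)=\CP\CC(M,B)$. Composition induces morphisms
\[
\kappa_Z\dd Z\ot_\CC M^\vee=\int^BZ(B)\ot M^\vee(B)\lra\CP\CC(M,Z)\qquad(Z\in\CP\CC).
\]
The module $M$ is {\em Cauchy} when every $\kappa_Z$ is invertible, which is to say that $M$ has an adjoint in the bicategory of modules. By \cite{StAbs}, this holds if and only if $M$-weighted colimits are {\em absolute}, that is, preserved by all $\CV$-functors. The Cauchy modules form the {\em Cauchy completion} $\rQ\CC\subseteq\CP\CC$. We call $\CC$ {\em Cauchy complete} when they are all representable; equivalently, when $\CC$ has colimits for all Cauchy weights.

An object $X$ of $\CV$ {\em has a dual} when there are $\eta\dd I\to X\ot X^*$ and $\varepsilon\dd X^*\ot X\to I$ satisfying the triangle identities. Then $X$ is a Cauchy module over the unit $\CV$-category, so tensors by $X$ are absolute.

\section{Shaped idempotents}

A {\em shape} $\sigma$ consists of objects $X_j,Y_j$ $(j\in J)$ and $E$ of $\CV$, together with
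\[
\text{a cover }\ (\pi_j\dd X_j\ot Y_j\to E)_{j\in J}\qquad\text{and a morphism }\ u\dd I\to E\ .
\]
An {\em idempotent of shape $\sigma$} in a $\CV$-category $\CD$ consists of objects $B_j$ $(j\in J)$ and morphisms $e_{ij}\dd Y_i\ot E\ot X_j\to\CD(B_j,B_i)$ such that, writing $e_{ij}(b,a)$ for $e_{ij}(b,u,a)$, we have
\begin{equation}\label{idem}
e_{ij}(b,\pi_k(a',b'),a)=e_{ik}(b,a')\circ e_{kj}(b',a)\qquad\text{for all } i,j,k\in J\ .
\end{equation}
Since $\pi$ is a cover, $e$ is determined by the $e_{ij}(b,a)$.

A {\em splitting} of $e$ is an object $K$ with morphisms $x_j\dd X_j\to\CD(B_j,K)$, $y_j\dd Y_j\to\CD(K,B_j)$ and $w\dd E\to\CD(K,K)$ satisfying
\begin{align}
&x_j(a)\circ y_j(b)=w(\pi_j(a,b))\ ,\qquad w(u)=1_K\ ,\label{split1}\\
&y_i(b)\circ w(c)\circ x_j(a)=e_{ij}(b,c,a)\ .\label{split2}
\end{align}
Given any data satisfying \eqref{split1}, formula \eqref{split2} defines an idempotent which $K$ splits. All $\CV$-functors preserve shaped idempotents and their splittings. The equations are analogous to those of \cite{Garner}, but no weight is given in advance.

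\begin{example}
\begin{itemize}
\item[(i)] For $J$ a singleton and $X=Y=E=I$, with $\pi$ and $u$ identities, we obtain ordinary idempotents.
\item[(ii)] Let $\CV$ be additive and $J=\{1,\dots,n\}$. Take $X_j=Y_j=I$ and $E=I^n$, with $\pi$ the injections and $u$ the diagonal. We obtain idempotent matrices. The identity matrix is split by the direct sum.
\item[(iii)] If $X$ has a dual, take $Y=X^*$, $E=X\ot X^*$, $\pi=1$ and $u=\eta$. The idempotent $e(b,a)=\varepsilon(b,a)1_B$ is split by $X\cdot B$.
\item[(iv)] For Lawvere's base $[0,\infty]$, take $J=\mathbb{N}$, $X_n=Y_n=2^{-n}$ and $E=0$. An idempotent is a sequence with $d(B_n,B_m)\le 2^{-n}+2^{-m}$, and a splitting is its limit.
\end{itemize}
\end{example}

For an object $Z$ of $\CD$, the assignment $(b,a,f)\mapsto e_{ij}(b,a)\circ f$ transposes to a morphism
\[
\phi_Z\dd\sum_jX_j\ot\CD(Z,B_j)\lra\prod_i\langle Y_i,\CD(Z,B_i)\rangle\ .
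\]

\begin{proposition}\label{image}
Suppose $K$ splits $e$ in $\CD$.
\begin{itemize}
\item[(a)] Composition with the $x_j$ and the $y_i$ exhibits $\CD(Z,K)$ as the image of $\phi_Z$.
\item[(b)] Any two splittings of $e$ are isomorphic.
\item[(c)] A $\CV$-functor out of $\CD$ which is fully faithful on the $B_j$ is fully faithful on the $B_j$ together with $K$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) By \eqref{split2}, $\phi_Z$ factors as
\[
\sum_jX_j\ot\CD(Z,B_j)\lra\CD(Z,K)\lra\prod_i\langle Y_i,\CD(Z,B_i)\rangle\ .
\]
The family
\[
X_j\ot Y_j\ot\CD(Z,K)\lra E\ot\CD(Z,K)\lra\CD(Z,K)
\]
is a cover followed by the morphism $(c,g)\mapsto w(c)\circ g$, which is split by $u$. By \eqref{split1} this cover factors through the first factor of $\phi_Z$, which is therefore a strong epimorphism. Now suppose $g,g'\dd T\to\CD(Z,K)$ satisfy $y_j(b)\circ g=y_j(b)\circ g'$ for all $j$. Composing with $x_j(a)$ and cancelling the cover $\pi$ gives $w(c)\circ g=w(c)\circ g'$. Taking $c=u$ gives $g=g'$. So the second factor is a monomorphism.

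(b) The factorization in (a) respects the action on $Z$. Thus $e$ determines the module $\CD(-,K)$, and Yoneda applies.

(c) By (a) with $Z=B_k$, the functor is invertible on $\CD(B_k,K)$. By the dual of (a), obtained by reversing $\CD$ and the tensor product, it is invertible on $\CD(K,B_k)$. By (a) with $Z=K$, it is then invertible on $\CD(K,K)$.
\end{proof}

\begin{proposition}\label{exist}
Every shaped idempotent in $\CP\CC$ splits.
\end{proposition}
\begin{proof}
The $e_{ij}(b,a)$ give a module morphism $\sum_jX_j\ot B_j\to\prod_i\langle Y_i,B_i\rangle$. Its pointwise image $M$ is a submodule of the codomain, because tensoring preserves covers. The two factors correspond to morphisms $x_j\dd X_j\to\CP\CC(B_j,M)$ and $y_i\dd Y_i\to\CP\CC(M,B_i)$ with $y_i(b)\circ x_j(a)=e_{ij}(b,a)$. Put
\[
H=\prod_{i,j}\bigl[X_j,\langle Y_i,\CP\CC(B_j,B_i)\rangle\bigr]\ .
\]
Let $\hat e\dd E\to H$ be the transpose of $e$, and let $\mu\dd\CP\CC(M,M)\to H$ be the transpose of $(b,h,a)\mapsto y_i(b)\circ h\circ x_j(a)$. A module morphism $T\ot M\to M$ is determined by its composite with the epimorphism $T\ot\sum_jX_j\ot B_j\to T\ot M$ and the monomorphism $M\to\prod_i\langle Y_i,B_i\rangle$. Hence $\mu$ is a monomorphism.

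Equation \eqref{idem} says that $\hat e(\pi_k(a',b'))=\mu(x_k(a')\circ y_k(b'))$. A diagonal fill-in provides $w\dd E\to\CP\CC(M,M)$ with $w(\pi_k(a',b'))=x_k(a')\circ y_k(b')$ and $\mu w=\hat e$. The latter equation is \eqref{split2}. Finally $\mu(w(u))=\hat e(u)=\mu(1_M)$, so $w(u)=1_M$.
\end{proof}

We say that $K\in\CD$ {\em depends on} a set $\CS$ of objects when the compositions
\[
\CD(B,K)\ot\CD(K,B)\lra\CD(K,K)\qquad(B\in\CS)
\]
form a cover.

\begin{proposition}\label{depend}
An object $K$ depends on $\CS$ if and only if it splits a shaped idempotent whose objects lie in $\CS$. If $K$ depends on $\CS$ and each member of $\CS$ depends on $\CT$, then $K$ depends on $\CT$.
\end{proposition}
\begin{proof}
If $K$ depends on $\CS$, take $J=\CS$, $X_B=\CD(B,K)$, $Y_B=\CD(K,B)$ and $E=\CD(K,K)$, with $x,y,w$ identities. Conversely, for a splitting $K$, Proposition~\ref{image}(a) gives a cover $X_j\ot\CD(K,B_j)\to\CD(K,K)$, and this factors through the compositions.

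For the second sentence, the morphisms $\CD(B,K)\ot\CD(B,B)\ot\CD(K,B)\to\CD(K,K)$ with $B\in\CS$ form a cover. Hence so do the morphisms
\[
\CD(B,K)\ot\CD(A,B)\ot\CD(B,A)\ot\CD(K,B)\lra\CD(K,K)\qquad(B\in\CS,\ A\in\CT)\ ,
\]
and these factor through $\CD(A,K)\ot\CD(K,A)$.
\end{proof}

\section{Cauchy modules}

The next proof adapts the classical argument that a surjective pairing in a Morita context is bijective; see \cite[Chapter II]{Bass}.

\begin{proposition}\label{cauchy}
A module $M$ over $\CC$ is Cauchy if and only if it depends on the representables.
\end{proposition}
\begin{proof}
Put $R=\CP\CC(M,M)$. If $\kappa_M$ is invertible then the compositions $M(B)\ot M^\vee(B)\to R$ form a cover, since the coprojections of a coend do.

Conversely, suppose they form a cover, and let $Z$ be a module. The morphisms
\[
\CP\CC(M,Z)\ot M(B)\ot M^\vee(B)\lra\CP\CC(M,Z)\ ,\qquad(h,m,n)\mapsto h\circ m\circ n\ ,
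\]
form a cover which factors through $\kappa_Z$. So $\kappa_Z$ is a strong epimorphism. The monoid $R$ acts on the right of $M^\vee$, and hence of $Z\ot_\CC M^\vee$. For $\zeta\in Z\ot_\CC M^\vee$ we have
\[
\zeta\cdot(m\circ n)=(\kappa_Z(\zeta)\circ m)\ot n\ ;
\]
indeed, for $\zeta=z\ot n'$ this is the coend relation $z\ot(n'\circ m\circ n)=(z\circ n'\circ m)\ot n$. Therefore, if $\kappa_Zf=\kappa_Zg$, then $f\cdot(m\circ n)=g\cdot(m\circ n)$. Cancelling the cover gives $f\cdot r=g\cdot r$ for $r\in R$, and so $f=g$. Thus $\kappa_Z$ is also a monomorphism, and is invertible.
\end{proof}

Splittings are absolute colimits, in the following precise sense.

\begin{proposition}\label{weight}
Let $e$ be a shaped idempotent in $\CC$, let $M$ be its splitting in $\CP\CC$, and let $F\dd\CC\to\CD$ be a $\CV$-functor. Then $M$ is Cauchy, and an object $K$ of $\CD$ splits $Fe$ if and only if $K\cong\colim(M,F)$.
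\end{proposition}
\begin{proof}
The module $M$ is Cauchy by Propositions~\ref{depend} and~\ref{cauchy}. The cocontinuous extension $F_!\dd\CP\CC\to\CP\CD$ of $F$ takes $M$ to a splitting of $Fe$ in $\CP\CD$. By Proposition~\ref{image}(b), $K$ splits $Fe$ if and only if $\CD(-,K)\cong F_!M$. Now $F_!M$ is the $M$-weighted colimit of $F$ calculated in $\CP\CD$. The Yoneda embedding reflects this colimit because it is fully faithful, and preserves it because $M$ is Cauchy.
\end{proof}

Since $\CV$-categories can be presented by generators and relations \cite{BCSW}, each shape $\sigma$ has a $\CV$-category $\CC_\sigma$ freely generated by an idempotent of that shape. Its splitting $M_\sigma\in\CP\CC_\sigma$ is a Cauchy weight, and splitting idempotents of shape $\sigma$ is the same as forming $M_\sigma$-weighted colimits.

\begin{theorem}\label{main}
Let $\CG$ be a class of objects of $\CV$ such that every object has a cover by members of $\CG$. Consider the shapes with all $X_j,Y_j\in\CG$.
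\begin{itemize}
\item[(a)] A module over $\CC$ is Cauchy if and only if it splits an idempotent in $\CC$ of such a shape.
\item[(b)] A $\CV$-category is Cauchy complete if and only if all its idempotents of such shapes split.
\end{itemize}
Suppose that $\CV$ is locally $\lambda$-presentable, and that $I$ and all $G\ot G'$ with $G,G'\in\CG$ are $\lambda$-presentable. Then {\em (a)} and {\em (b)} remain true if we also require that $J$ has fewer than $\lambda$ elements and that $E$ is $\lambda$-presentable.
\end{theorem}
\begin{proof}
Splittings are Cauchy by Proposition~\ref{weight}. Conversely, let $M$ be Cauchy and put $R=\CP\CC(M,M)$. For each $B\in\CC$, choose covers of $M(B)$ and of $M^\vee(B)$ by members of $\CG$. Let $J$ index the triples $(B_j,x_j,y_j)$ in which $x_j\dd X_j\to M(B_j)$ and $y_j\dd Y_j\to M^\vee(B_j)$ belong to the chosen covers. By Proposition~\ref{cauchy}, the morphisms
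\[
\pi_j\dd X_j\ot Y_j\lra R\ ,\qquad \pi_j(a,b)=x_j(a)\circ y_j(b)\ ,
\]
form a cover. With $E=R$, $u=1_M$ and $w$ the identity, equations \eqref{split1} hold. So $M$ splits an idempotent in $\CC$ of the required shape. This proves (a).

For the last assertion, consider the quadruples $(J',E',\pi',w')$ in which $J'\subseteq J$ has fewer than $\lambda$ elements, $E'$ is $\lambda$-presentable, $(\pi'_j\dd X_j\ot Y_j\to E')_{j\in J'}$ is a cover, and $w'\dd E'\to R$ satisfies $w'\pi'_j=\pi_j$. Say that one quadruple precedes another when $J'\subseteq J''$ and there is a morphism $E'\to E''$, necessarily unique, taking $\pi'_j$ to $\pi''_j$ for $j\in J'$. This preorder is essentially small. It is $\lambda$-directed: to bound fewer than $\lambda$ quadruples, let $J''$ be the union of their index sets, and push out $\sum_{j\in J''}X_j\ot Y_j$ along all the strong epimorphisms $\sum_{j\in J'}X_j\ot Y_j\to E'$.

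Let $E_\infty$ be the colimit of the $E'$. We claim that the induced morphism $E_\infty\to R$ is invertible. Suppose it identifies $f,g\dd T\to E_\infty$, where $T$ is $\lambda$-presentable. Then $f,g$ lift to morphisms $f',g'$ into a common $E'$, with $w'f'=w'g'$. The coequalizer of $f'$ and $g'$ gives a later quadruple, so $f=g$. Thus $E_\infty\to R$ is a monomorphism. Every $\pi_j$ factors through it, as one sees by taking $J'=\{j\}$ and $E'=X_j\ot Y_j$. This proves the claim.

Since $I$ is $\lambda$-presentable, we have $1_M=w'(u)$ for some quadruple and some $u\dd I\to E'$. Then $x_j,y_j$ $(j\in J')$ and $w'$ satisfy \eqref{split1} for a shape of the restricted kind.

In both versions (b) follows from (a). Indeed, an idempotent in $\CC$ has a splitting in $\CP\CC$ by Proposition~\ref{exist}, and by Proposition~\ref{image}(b) it splits in $\CC$ exactly when this module is representable.
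\end{proof}

{\em From now on $\CV$ is locally presentable.} We may then take for $\CG$ any strong generator, and choose $\lambda$ large enough. Up to isomorphism there is only a set of shapes of the restricted kind, so the $M_\sigma$ form a set of weights characterizing Cauchy completeness. In particular $\rQ\CC$ is essentially small, which is Johnson's theorem \cite{Johnson}. If $\CV$ is locally finitely presentable, and its finitely presentable objects contain $I$ and are closed under tensor product, we may take $\lambda=\aleph_0$. Each $\CC_\sigma$ is then finitely presented.

\begin{corollary}\label{between}
Let $\CC'$ be a replete full subcategory of $\rQ\CC$ containing $\CC$. Then $\CC'$ is Cauchy complete if and only if $\CC'=\rQ\CC$.
\end{corollary}
\begin{proof}
A shaped idempotent in $\rQ\CC$ splits in $\CP\CC$, and the splitting is Cauchy by Propositions~\ref{depend} and~\ref{cauchy}. So $\rQ\CC$ is Cauchy complete. Conversely, each $M\in\rQ\CC$ splits a shaped idempotent in $\CC$. If that idempotent also splits in $\CC'$, then $M\in\CC'$ by Proposition~\ref{image}(b).
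\end{proof}

\section{Finite absolute colimits}

The necessary conditions on $\CV$ in this paper all come from one construction.

\begin{example}\label{test}
Let $R$ be a monoid in $\CV$ and let $(z_j\dd Z_j\to R)$ be a cover. We define a $\CV$-category $\CD$ with objects $B_j$ and one further object $K$. Attach to each object $S$ a left $R$-module $W_S$ and an $R$-linear morphism $\rho_S\dd W_S\to R$, as follows:
\[
W_{B_j}=R\ot Z_j\ ,\quad\rho_{B_j}(r,c)=r\,z_j(c)\ ;\qquad W_K=R\ ,\quad\rho_K=1\ .
\]
Put $\CD(S,T)=W_S$, and compose $a\in\CD(T,U)$ with $b\in\CD(S,T)$ by the rule $a\circ b=\rho_T(a)\,b$. This is associative because the $\rho_S$ are linear, and the unit of $R$ is an identity for $K$. Adjoin identities to the other objects freely, replacing $\CD(B_j,B_j)$ by $I+W_{B_j}$.

The composition $\CD(B_j,K)\ot\CD(K,B_j)\to\CD(K,K)$ is
\begin{equation}\label{ideal}
R\ot Z_j\ot R\lra R\ ,\qquad(r,c,r')\mapsto r\,z_j(c)\,r'\ .
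\end{equation}
These morphisms form a cover, so $K$ depends on the $B_j$. Let $\CC$ be the full subcategory on the $B_j$. By Propositions~\ref{depend} and~\ref{image}(c), the restricted Yoneda functor $\CD\to\CP\CC$ is fully faithful. It takes $K$ to a Cauchy module $M$ with
\[
M(B_j)=R\ot Z_j\ ,\qquad M^\vee(B_j)=R\ ,\qquad\CP\CC(M,M)=R\ ,
\]
the compositions $M(B_j)\ot M^\vee(B_j)\to R$ being \eqref{ideal}.
\end{example}

\begin{theorem}\label{finite}
The following conditions on $\CV$ are equivalent.
\begin{itemize}
\item[(a)] There is a class of Cauchy weights, each defined on a $\CV$-category with finitely many objects, such that every $\CV$-category with colimits for these weights is Cauchy complete.
\item[(b)] Every Cauchy module depends on finitely many representables.
\item[(c)] For every monoid $R$ and every cover $(Z_j\to R)$, finitely many of the morphisms \eqref{ideal} cover $R$.
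\end{itemize}
If the underlying category of $\CV$ is Grothendieck abelian or a Grothendieck topos, they are also equivalent to:
\begin{itemize}
\item[(d)] the unit is finitely generated; that is, every cover of $I$ has a finite subcover.
\end{itemize}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). Let $\CC'\subseteq\rQ\CC$ consist of the modules that depend on finitely many representables. Take a weight in the given class and a diagram in $\CC'$, and let $K$ be the colimit in $\CP\CC$. Apply Theorem~\ref{main}(a) to the weight, and Proposition~\ref{weight} to a small full subcategory containing $K$ and the diagram. We see that $K$ depends on the finitely many objects of the diagram. By Proposition~\ref{depend}, $K\in\CC'$. So $\CC'$ is Cauchy complete, and equals $\rQ\CC$ by Corollary~\ref{between}.

(b)$\Rightarrow$(a). Take all Cauchy weights on $\CV$-categories with finitely many objects. A Cauchy module over $\CC$ splits a shaped idempotent lying in a full subcategory of $\CC$ with finitely many objects. If $\CC$ has colimits for our weights, this idempotent splits in $\CC$ by Proposition~\ref{weight}, so the module is representable.

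(b)$\Rightarrow$(c). Apply (b) to the module of Example~\ref{test}.

(c)$\Rightarrow$(b). For a Cauchy module $M$, apply (c) to $R=\CP\CC(M,M)$ and the cover $M(B)\ot M^\vee(B)\to R$. Each morphism $R\ot M(B)\ot M^\vee(B)\ot R\to R$ factors through $M(B)\ot M^\vee(B)$, so finitely many of the latter cover $R$.

Taking $R=I$ gives (c)$\Rightarrow$(d). For the converse, $R$ is the directed union of the images $R'$ of the finite subfamilies of $(Z_j\to R)$. In the categories named, directed unions are stable under pullback. Pulling back along the unit $I\to R$ and using (d), we find that the unit factors through some $R'$. Then $R\ot R'\ot R\to R$ is a split epimorphism, and (c) follows.
\end{proof}

\section{Abelian bases}

In this section and the next, $\CV$ is a Grothendieck abelian category. A cover is now simply a jointly epimorphic family.

A cover $p=(p_j\dd P_j\to I)$ of the unit determines a shape with $X_j=E=I$, $Y_j=P_j$, $\pi=p$ and $u=1$. We call its idempotents {\em $p$-idempotents}. They are families $e_{ij}\dd P_i\to\CC(B_j,B_i)$ such that
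\[
e_{ik}(a)\circ e_{kj}(b)=e_{ij}(a)\,p_k(b)\ .
\]
A splitting consists of ordinary morphisms $\gamma_j\dd B_j\to K$ and of $s_j\dd P_j\to\CC(K,B_j)$, subject to
\begin{equation}\label{psplit}
\gamma_j\circ s_j(a)=p_j(a)1_K\ ,\qquad s_i(a)\circ\gamma_j=e_{ij}(a)\ .
\end{equation}

\begin{remark}\label{coinv}
When $p\dd P\to I$ is a single epimorphism, the weight is very small. Let $A_p$ be the monoid $I\oplus P$ with unit the first injection and with $ab=a\,p(b)$ for $a,b\in P$. A $p$-idempotent in $\CC$ is a $\CV$-functor $A_p\to\CC$. Let $A_p$ act on $I$ through the augmentation $(1,p)\dd A_p\to I$. The augmentation and the inclusion $P\to A_p$ exhibit this module as a splitting of the universal $p$-idempotent. By Proposition~\ref{weight}, to split a $p$-idempotent is to form the coinvariants of an action of $A_p$.
\end{remark}

For a single epimorphism $p$, call a morphism $f\dd A\to B$ in $\CC$ {\em $p$-split} when there is $t\dd P\to\CC(B,A)$ with $f\circ t(a)\circ f=p(a)f$. This extends the protosplit chain maps of \cite{NST}, and the next proof extends their argument that cokernels of such maps are absolute. Recall that $\gamma\dd B\to K$ is a cokernel of $f$ when $0\to\CC(K,Z)\to\CC(B,Z)\to\CC(A,Z)$ is exact for all $Z$.

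\begin{proposition}\label{coker}
If $f$ is $p$-split by $t$, then $e(a)=p(a)1_B-f\circ t(a)$ is a $p$-idempotent, and $\gamma\dd B\to K$ is a cokernel of $f$ if and only if it is part of a splitting of $e$. If $\CC$ admits tensors by $P$, then every $p$-idempotent arises in this way.
\end{proposition}
\begin{proof}
We have $e(a)\circ f=0$, and therefore $e(a)\circ e(b)=e(a)\,p(b)$.

Let $\gamma$ be a cokernel of $f$. Then $e(a)=s(a)\circ\gamma$ for some $s$. From $\gamma\circ s(a)\circ\gamma=\gamma\circ e(a)=p(a)\gamma$ we deduce $\gamma\circ s(a)=p(a)1_K$.

Conversely, let $(\gamma,s)$ split $e$. Then $p(a)\,\gamma\circ f=\gamma\circ e(a)\circ f=0$, so $\gamma\circ f=0$. If $h\dd T\to\CC(K,Z)$ has $h\circ\gamma=0$, then $h\,p(a)=h\circ\gamma\circ s(a)=0$, so $h=0$. Thus $\CC(\gamma,Z)$ is a monomorphism. If $g\dd T\to\CC(B,Z)$ has $g\circ f=0$, then $g\,p(a)=g\circ e(a)=(g\circ s(a))\circ\gamma$. Since $T\ot p$ is an epimorphism, $g$ factors through $\CC(\gamma,Z)$.

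Finally, let $e$ be any $p$-idempotent on $B$, and let $t\dd P\to\CC(B,P\cdot B)$ be the unit of the tensor. Define $f\dd P\cdot B\to B$ by $f\circ t(a)=p(a)1_B-e(a)$. Then $e(a)\circ f\circ t(b)=e(a)\,p(b)-e(a)\circ e(b)=0$. By the universal property of $t$ we get $e(a)\circ f=0$, which says that $f$ is $p$-split by $t$.
\end{proof}

Call a class $\Sigma$ of covers of $I$ {\em cofinal} when, for every cover $(q_l\dd Q_l\to I)$, there is $(p_k)\in\Sigma$ such that each $p_k$ factors through a morphism $Q_{l_1}\oplus\dots\oplus Q_{l_n}\to I$ with components $q_{l_1},\dots,q_{l_n}$. If $\CG$ generates $\CV$, then the following classes are cofinal:
\begin{itemize}
\item all covers of $I$ by members of $\CG$;
\item if $I$ is finitely generated, the single epimorphisms onto $I$ from finite direct sums of members of $\CG$;
\item if $I$ is finitely generated, any one epimorphism $P\to I$ with $P$ projective.
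\end{itemize}

\begin{theorem}\label{abelian}
Suppose the Grothendieck abelian base $\CV$ is generated by a set $\CG$ of objects with duals, and let $\Sigma$ be a cofinal class of covers of $I$. A $\CV$-category is Cauchy complete if and only if
\begin{itemize}
\item[(i)] it admits finite direct sums,
\item[(ii)] it admits tensors by the members of $\CG$, and
\item[(iii)] its $p$-idempotents split for all $p\in\Sigma$.
\end{itemize}
If $\Sigma$ consists of single epimorphisms from finite direct sums of members of $\CG$, then {\em (iii)} may be replaced by the existence of cokernels of $p$-split morphisms for all $p\in\Sigma$.
\end{theorem}
\begin{proof}
All these colimits are absolute, so the conditions are necessary. Suppose $\CC$ satisfies (i) and (ii), and let $M$ be a Cauchy module. We show that $M$ splits a $p$-idempotent in $\CC$ for some $p\in\Sigma$; condition (iii) then makes $M$ representable.

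Put $R=\CP\CC(M,M)$. Each module morphism $\gamma\dd B\to M$ with $B\in\CC$ induces $\gamma_*\dd M^\vee(B)\to R$. We claim that these cover $R$. By Proposition~\ref{cauchy}, $R$ is covered by the morphisms
\[
G\ot M^\vee(B)\lra R\ ,\qquad(a,n)\mapsto x(a)\circ n\ ,
\]
where $G\in\CG$ and $x\dd G\to M(B)$. The tensor $G\cdot B$ is preserved by the Yoneda embedding. Hence $x(a)=\gamma\circ\iota(a)$ for some $\gamma\dd G\cdot B\to M$, where $\iota\dd G\to\CC(B,G\cdot B)$ is the unit. The displayed morphism then factors through $\gamma_*$, proving the claim.

By (i), any finitely many of the $\gamma$ factor through a single one. So $R$ is the directed union of the images of the $\gamma_*$. Let $q_\gamma\dd Q_\gamma\to I$ be the pullback of $\gamma_*$ along $1_M\dd I\to R$. Epimorphisms and directed unions in $\CV$ are stable under pullback, so the $q_\gamma$ cover $I$. Moreover, any finitely many of the $q_\gamma$ factor through a single one.

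By cofinality there is $p=(p_k)\in\Sigma$ such that each $p_k$ factors through some $q_{\gamma_k}$, with $\gamma_k\dd B_k\to M$. This gives $s_k\dd P_k\to M^\vee(B_k)$ with $\gamma_k\circ s_k(a)=p_k(a)1_M$. By \eqref{psplit}, $M$ splits the $p$-idempotent $e_{ij}(a)=s_i(a)\circ\gamma_j$ in $\CC$.

The last sentence of the theorem follows from Proposition~\ref{coker}, since (i) and (ii) provide tensors by finite direct sums of members of $\CG$.
\end{proof}

\begin{example}
The theorem applies to comodules over any Hopf algebra with bijective antipode over a field $k$, with $\CG$ the finite-dimensional comodules. In particular it applies to representations of any affine group scheme over $k$. Such a base need not have any non-zero projectives. The weights in (iii) can be taken to be the one-dimensional modules over the finite-dimensional algebras $A_p$ of Remark~\ref{coinv}.

For modules over a finite-dimensional Hopf algebra $H$, take $\CG=\{H\}$ and let $\Sigma$ consist of the counit $p\dd H\to k$. The list is then finite: direct sums, tensors by $H$, and splittings of $p$-idempotents.
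\end{example}

\section{Two converses}

Say that a class $\Sigma$ of covers of $I$ {\em suffices} when a $\CV$-category is Cauchy complete as soon as it has finite direct sums, tensors by \emph{all} objects with duals, and splittings of $p$-idempotents for all $p\in\Sigma$.

We use Example~\ref{test} with $R=I$. For a cover $(q_l\dd Q_l\to I)$, it gives a $\CV$-category $\CC$ with objects $B_l$ and a Cauchy module $M$ such that
\begin{equation}\label{testI}
M(B_l)=Q_l\ ,\qquad M^\vee(B_l)=I\ ,\qquad\CP\CC(M,M)=I\ ,
\end{equation}
with compositions $q_l$. A morphism $x\dd D\to Q_l$ corresponds to a module morphism $D\ot B_l\to M$. The cocontinuous functor $\CP\CC(M,-)\cong-\ot_\CC M^\vee$ takes this to $q_lx\dd D\to I$.

\begin{theorem}\label{sharp}
Suppose $\CV$ is symmetric and generated by objects with duals. Let $\Sigma$ be a class of single epimorphisms onto $I$ which contains $1_I$ and is closed under tensor product. Then $\Sigma$ suffices if and only if it is cofinal. In particular, ordinary idempotents suffice if and only if $I$ is finitely generated and projective.
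\end{theorem}
\begin{proof}
``If'' follows from Theorem~\ref{abelian}. Suppose $\Sigma$ suffices. Take a cover $(q_l)$ of $I$, with $\CC$ and $M$ as in \eqref{testI}. Let $\CC'$ consist of the modules $N$ for which there are $p\in\Sigma$, a finite direct sum $F$ of modules $D\ot B_l$ in which each $D$ has a dual, and morphisms
\[
\gamma\dd F\to N\ ,\qquad s\dd P\to\CP\CC(N,F)\qquad\text{with}\quad\gamma\circ s(a)=p(a)1_N\ .
\]
Such an $N$ splits a $p$-idempotent on $F$, so $\CC\subseteq\CC'\subseteq\rQ\CC$.

The class $\CC'$ contains $0$. It is closed under binary direct sums, since $p\ot p'$ factors through both $p$ and $p'$. It is closed under tensors by objects $D$ with duals, since the symmetry makes $D\ot-$ a $\CV$-endofunctor of $\CP\CC$. Suppose next that $(\gamma',s')$ exhibits $N'$ as a splitting of a $p'$-idempotent on $N\in\CC'$, with $p'\in\Sigma$. Then
\[
(\gamma'\circ\gamma)\circ(s(a)\circ s'(a'))=p(a)p'(a')1_{N'}\ ,
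\]
so $N'\in\CC'$. Hence $\CC'$ is Cauchy complete, and $M\in\CC'$ by Corollary~\ref{between}.

Choose $p,F,\gamma,s$ for $M$, with $F=\bigoplus_{k=1}^nD_k\ot B_{l_k}$. Then $p=\CP\CC(M,\gamma)\,s$, and by the remark after \eqref{testI} the morphism $\CP\CC(M,\gamma)$ factors through $\bigoplus_kQ_{l_k}\to I$. So $\Sigma$ is cofinal. Finally, $\{1_I\}$ is cofinal exactly when $I$ is finitely generated and projective.
\end{proof}

Thus, for representations of an affine group scheme over a field, ordinary idempotents suffice precisely when the group scheme is linearly reductive.

We next show that generation by objects with duals cannot be dropped from Theorem~\ref{abelian}. The quasi-coherent sheaves with duals on a Noetherian scheme are the vector bundles. The scheme has the {\em resolution property} when these generate the category of quasi-coherent sheaves.

\begin{theorem}\label{scheme}
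Let $\CV$ be the category of quasi-coherent sheaves on a Noetherian scheme $S$. The class of all covers of $\CO_S$ suffices if and only if $S$ has the resolution property.
\end{theorem}
\begin{proof}
``If'' follows from Theorem~\ref{abelian}. For the converse, take a finite affine open cover $(U_l)$ of $S$, and let $Q_l\subseteq\CO_S$ be the ideal of the reduced complement of $U_l$. The inclusions of these ideals cover $\CO_S$. Form $\CC$ and $M$ as in \eqref{testI}.

Let $\CC'$ consist of the Cauchy modules that are quotients of direct sums of modules $D\ot B_l$ with $D$ a vector bundle. This class is closed under finite direct sums and tensors by vector bundles. It is also closed under splittings of $p$-idempotents, since the $\gamma_j$ in \eqref{psplit} are jointly epimorphic by Proposition~\ref{image}(a). So $\CC'$ is Cauchy complete, and $M\in\CC'$ by Corollary~\ref{between}. Applying $\CP\CC(M,-)$, we obtain a cover $(D_k\to\CO_S)$ by vector bundles in which each member lands in some $Q_l$.

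Let $N_k\subseteq\CO_S$ be the image of $D_k$, and let $W_k$ be the open set on which $N_k=\CO_S$. The $W_k$ cover $S$, and each lies in an affine $U_l$. So any quasi-coherent sheaf $F$ is generated over $W_k$ by its sections over $W_k$. Deligne's formula \cite[Tag 01YB]{Stacks} states that
\[
\colim_n\,\mathrm{Hom}(N_k^n,F)\cong\Gamma(W_k,F)\ .
\]
As $D_k^{\ot n}\to N_k^n$ is an epimorphism, the morphisms $D_k^{\ot n}\to F$, for all $k$ and $n$, are jointly epimorphic. So the vector bundles generate.
\end{proof}

For example, the affine plane with doubled origin lacks the resolution property, since its diagonal is not affine \cite{Totaro}. The short list fails for that base, although Theorem~\ref{main} applies to it with $\lambda=\aleph_0$.

\section{DG-categories}

Let $\CV=\mathrm{DGAb}$ be the category of chain complexes of abelian groups. We follow the notation of \cite{NST}. Suspension is denoted $\rS$, the complex $\LZ$ is free on one generator of degree $0$, and $\RZ=\rS\LZ$. Elements of hom complexes are {\em protomorphisms}. The $\rS^n\LZ$ are projective generators with duals, and the epimorphism $p\dd\LZ\to\mathbb{Z}$ sending the generator to $1$ is cofinal by itself.

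A chain map out of $\LZ$ is just an element of degree $0$. So a chain map $f$ is $p$-split exactly when $f\circ t\circ f=f$ for some protomorphism $t$ of degree $0$. Theorem~\ref{abelian}, with $\CG=\{\rS^n\LZ : n\in\mathbb{Z}\}$ and $\Sigma=\{p\}$, therefore gives the characterization in \cite[Theorem 7.2]{NST}. It also gives the following one.

\begin{corollary}\label{DG}
A DG-category is Cauchy complete if and only if it admits finite direct sums, tensors by $\LZ$ and tensors by $\RZ$, and every protomorphism $e\dd B\to B$ of degree $0$ with
\[
e\circ e=e\qquad\text{and}\qquad e\circ d(e)=0
\]
factors as $e=s\circ\gamma$ with $\gamma$ a chain map and $\gamma\circ s=1$. None of these four conditions follows from the other three.
\end{corollary}
\begin{proof}
We have $\LZ\ot\LZ\cong\LZ\oplus\rS^{-1}\LZ$. So every $\rS^n\LZ$ is a direct summand of a tensor power of $\LZ$ or of $\RZ$, and we may take these powers as $\CG$. Tensors by them are obtained by iteration.

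On the basis of $\LZ\ot\LZ$, the equation for a $p$-idempotent reads
\[
e\circ e=e\ ,\quad e\circ d(e)=0\ ,\quad d(e)\circ e=d(e)\ ,\quad d(e)\circ d(e)=0\ .
\]
The last two follow from the first two on applying $d$. The factorization in the statement is \eqref{psplit}. Theorem~\ref{abelian} now gives the characterization.

Among the bounded complexes of finitely generated free abelian groups, those concentrated in degrees $\le0$ lack only tensors by $\RZ$, and those concentrated in degrees $\ge0$ lack only tensors by $\LZ$. Two copies of a non-zero Cauchy complete DG-category, with zero homs between them, lack only direct sums. The fourth condition is independent of the others by Theorem~\ref{sharp}, because $\mathbb{Z}$ is not projective in $\mathrm{DGAb}$.
\end{proof}

By Remark~\ref{coinv}, the fourth condition asks for colimits weighted by the module $\mathbb{Z}$ over the DG-ring with basis $1,e,d(e)$.

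For a DG-category $\CA$, Section 8 of \cite{NST} constructs a DG-category $\mathrm{DG}\CA$ whose objects are the complexes $B=(B_m,\delta)$ of chain maps in $\CA$. When $\CA$ has a zero object, Proposition 8.3 there embeds $\mathrm{DG}\CA$ fully faithfully in $\CP\CA$, sending $B$ to the total complex $\mathrm{Tot}B=\bigoplus_m\rS^m\CA(-,B_m)$. Question 8.5(a) asks whether $\mathrm{DG}\CA$ inherits Cauchy completeness from $\CA$.

\begin{proposition}
There is a Cauchy complete DG-category $\CA$ for which $\mathrm{DG}\CA$ is not Cauchy complete.
\end{proposition}
\begin{proof}
Let $\Lambda=\mathbb{Q}\oplus\mathbb{Q}x\oplus\mathbb{Q}y$, where $x,y$ have degree $-1$, their products are zero, and $d=0$. Put $\CA=\rQ\Lambda$. Under the Morita equivalence $\CP\CA\simeq\CP\Lambda$ \cite[Section 5.5]{Kelly}, we identify $\mathrm{DG}\CA$ with the DG-category of total complexes of complexes of Cauchy $\Lambda$-modules.

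Put $V=\mathbb{Q}[t]$, in degree $0$. The module $F=V\ot\Lambda$ with zero differential lies in $\mathrm{DG}\CA$: take $B_m=\rS^{-m}\Lambda$ for all $m$, and $\delta=0$. Let $M$ be the same graded module with differential
\[
d(v\ot1)=tv\ot x+\frac{dv}{dt}\ot y\ .
\]
The identity of the graded module is an invertible protomorphism $F\to M$, so $M$ depends on $F$. If $\mathrm{DG}\CA$ were Cauchy complete, Propositions~\ref{depend} and~\ref{image}(b) would give $M\cong\mathrm{Tot}B$ for some $B$.

Then $M_n=\bigoplus_{m\le n}\rS^mB_m$ is a DG-submodule and a graded direct summand of $M$. Like $M$, it is generated in degree $0$, so $M_n=V_n\ot\Lambda$ for a subspace $V_n\subseteq V$. Since $M_n$ is closed under the differential, $V_n$ is stable under multiplication by $t$ and under differentiation. Hence $V_n$ is $0$ or $V$. The $M_n$ have intersection $0$ and union $M$, so $M\cong M_n/M_{n-1}\cong\rS^nB_n$ for some $n$. Thus $M$ is Cauchy.

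By Proposition~\ref{cauchy}, $1_M$ is then a finite sum of composites of protomorphisms $M\to\Lambda\to M$. So $M$ is finitely generated as a graded module. This is impossible, since $V$ is infinite-dimensional.
\end{proof}

Two refinements of the results on abelian bases remain open to us.

\begin{question}
\begin{itemize}
\item[(a)] In Theorem~\ref{sharp}, omit the hypothesis that $\Sigma$ is closed under tensor product. If $\Sigma$ suffices, then its closure under tensor product is cofinal. Does the converse hold?
\item[(b)] Is there an intrinsic description, extending Theorem~\ref{scheme}, of the Grothendieck abelian bases for which the class of all covers of $I$ suffices?
\end{itemize}
\end{question}

\begin{thebibliography}{99}

\bibitem{AR} J. Ad\'amek and J. Rosick\'y, \emph{Locally Presentable and Accessible Categories}, London Math. Soc. Lecture Note Series 189, Cambridge University Press, 1994.

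\bibitem{Bass} H. Bass, \emph{Algebraic K-Theory}, Benjamin, 1968.

\bibitem{BCSW} R. Betti, A. Carboni, R. Street and R. Walters, Variation through enrichment, \emph{J. Pure Appl. Algebra} 29 (1983) 109--127.

\bibitem{Garner} R. Garner, Diagrammatic characterisation of enriched absolute colimits, \emph{Theory Appl. Categ.} 29 (2014) 775--780.

\bibitem{Johnson} S. R. Johnson, Small Cauchy completions, \emph{J. Pure Appl. Algebra} 62 (1989) 35--45.

\bibitem{Kelly} G. M. Kelly, \emph{Basic Concepts of Enriched Category Theory}, London Math. Soc. Lecture Note Series 64, Cambridge University Press, 1982.

\bibitem{LT} S. Lack and G. Tendas, Flat vs. filtered colimits in the enriched context, \emph{Adv. Math.} 404 (2022) 108381; arXiv:2107.08612.

\bibitem{Law} F. W. Lawvere, Metric spaces, generalized logic, and closed categories, \emph{Rend. Sem. Mat. Fis. Milano} 43 (1973) 135--166.

\bibitem{Nik} B. Nikoli\'c, Cauchy completeness and causal spaces, arXiv:1712.00560.

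\bibitem{NST} B. Nikoli\'c, R. Street and G. Tendas, Cauchy completeness for DG-categories, arXiv:2012.10157.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem{StAbs} R. Street, Absolute colimits in enriched categories, \emph{Cahiers Topologie G\'eom. Diff\'erentielle} 24 (1983) 377--379.

\bibitem{StCoh} R. Street, Enriched categories and cohomology, \emph{Quaestiones Math.} 6 (1983) 265--283.

\bibitem{Totaro} B. Totaro, The resolution property for schemes and stacks, \emph{J. Reine Angew. Math.} 577 (2004) 1--22.

\end{thebibliography}

\end{document}
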